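\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip{\bf #1.}\ }
\newcommand{\fin}{\hfill$\square$\par}

\begin{document}
\title{\bf A Short Construction of Dissipative Solutions\\ to the Variational Wave Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bressan and Huang represented dissipative solutions of $u_{tt}-c(u)(c(u)u_x)_x=0$ by means of a semilinear system with discontinuous sources. We give a simpler, self-contained proof of their result, for all data of finite energy. The discontinuity is smoothed by a product of two monotone cutoffs. One elementary inequality then makes the approximations compact, and the limit is identified because a derivative vanishes almost everywhere on a level set. The wave speed only needs to be nondecreasing.
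\end{abstract}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{wave}
u_{tt}-c(u)\big(c(u)u_x\big)_x=0,
\end{equation}
\begin{equation}\label{data}
u(0,\cdot)=u_0\in H^1(\R),\qquad u_t(0,\cdot)=u_1\in L^2(\R),
\end{equation}
where the wave speed is a smooth function with
\begin{equation}\label{hyp}
c(u)\ge c_0>0,\qquad c'(u)\ge0\qquad\hbox{for all }u\in\R .
\end{equation}
Classical solutions preserve the energy
\[
\E(t)=\frac12\int\big[u_t^2+c^2(u)u_x^2\big](t,x)\,dx ,
\]
but their gradient can blow up in finite time \cite{GHZ}. Zhang and Zheng \cite{ZZ1,ZZ2} used Young measures to obtain global weak solutions for monotone $c$; see \cite{GV} for a stochastic version. Bressan and Zheng \cite{BZ} found characteristic variables in which (\ref{wave}) becomes a semilinear system with smooth sources. This leads to {\bf conservative} solutions, studied further in \cite{HR,BCZ}.

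Here we look for solutions with the following properties.
\begin{itemize}
\item[{\bf (P)}] The function $u$ is $\frac12$-H\"older continuous on $[0,\infty)\times\R$, and $u(t,\cdot)\in H^1(\R)$ for each $t\ge0$. The curve $t\mapsto u(t,\cdot)$ is Lipschitz in $L^2$, and of class $C^1$ in $L^r_{\rm loc}$ for $1\le r<2$. Its value and its derivative at $t=0$ are $u_0$ and $u_1$. Finally,
\begin{equation}\label{weak}
\iint\Big[\phi_t\,u_t-\big(c(u)\phi\big)_x\,c(u)u_x\Big]\,dx\,dt=0
\qquad\hbox{for all }\phi\in C^1_c\big((0,\infty)\times\R\big).
\end{equation}
\end{itemize}
Such a solution is called {\bf dissipative} if $\E$ is nonincreasing.

For $c'>0$, Bressan and Huang \cite{BH} showed that dissipative solutions arise from the system of \cite{BZ} if the sources are switched off when one of two angles $w,z$ reaches $\pi$. The hard part is to solve this discontinuous system. Apart from nonnegative factors, the angles obey
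\[
w_Y=\theta\,(\cos z-\cos w),\qquad z_X=\theta\,(\cos w-\cos z),\qquad \theta=\one_{\{w<\pi\}}\one_{\{z<\pi\}},
\]
so the threshold can be reached with zero speed. The only proof we know is the one in \cite{BH}. It adds a small drift, tracks the points where the angles hit $\pi$, and derives by a case analysis a square root modulus of continuity for all the unknowns. A second quantitative estimate, on the region near the threshold, is then combined with Egorov's theorem to pass to the limit.

We keep the general plan of \cite{BH}, which is to regularize and apply the Kolmogorov--Riesz theorem, but we need neither of these two estimates. Replace $\theta$ by $\chi_n(w)\chi_n(z)$, where $\chi_n$ is smooth and nonincreasing, with
\begin{equation}\label{chi}
\chi_n=1\ \hbox{ on }(-\infty,\pi-\tfrac1n],\qquad \chi_n=0\ \hbox{ on }[\pi,\infty),\qquad |\chi_n'|\le 2n .
\end{equation}
Since $1+\cos\alpha\le(\pi-\alpha)^2/2$, for all real $\alpha,\beta$ one has
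\begin{equation}\label{key}
\chi_n'(\alpha)\,(\cos\beta-\cos\alpha)\ \le\ |\chi_n'(\alpha)|\,(1+\cos\alpha)\ \le\ 1 .
\end{equation}
This inequality is used twice. With $\alpha=z$ it bounds the variation of $\chi_n(z)$ in $X$. With $\alpha=w$ it shows that the equation for $w$ is one-sided Lipschitz. Both bounds are independent of $n$, so the angles are compact by Gronwall's lemma. On the set where the limit $w$ equals $\pi$ one has $w_Y=0$ a.e., and this forces the approximate sources to tend to zero there. The remaining unknowns then converge by the usual contraction estimate. As in \cite{BH}, no claim of uniqueness is made.

One-sided Lipschitz conditions are a classical tool for discontinuous ODEs \cite{F}. The observation that $w_Y$ controls $1+\cos z$, and through it $\sin z$, already occurs in the proof of Lemma~1 of \cite{BH}. The variables, the weighted contraction argument and the a priori bounds come from \cite{BZ}. The return to the $t$-$x$ plane follows the outline of \cite{BZ,BH}, with an energy potential as in \cite{HR}.

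Section 2 introduces the semilinear system and states the two theorems of \cite{BH}, under the assumption (\ref{hyp}). Section 3 contains the new existence proof. In Section 4 we recover the solution of (\ref{wave}). There we prove all of (P), including the parts for which \cite{BH} refers to \cite{BZ}.

\section{The semilinear system}

Fix Borel representatives of $R_0=u_1+c(u_0)u_0'$ and $S_0=u_1-c(u_0)u_0'$. The initial energy is $\E_0=\frac14\int(R_0^2+S_0^2)\,d\xi$. The line $t=0$ is represented by the curve
\begin{equation}\label{gamma}
\gamma:\qquad \bar X(\xi)=\int_0^\xi(1+R_0^2),\qquad \bar Y(\xi)=-\int_0^\xi(1+S_0^2),\qquad \xi\in\R .
\end{equation}
This is the graph $Y=\vp(X)$ of a decreasing homeomorphism of $\R$. For $M>0$ put
\[
\Omega^+=\{Y\ge\vp(X)\},\qquad \Omega_M=\Omega^+\cap\{X\le M,\ Y\le M\}.
\]
With $a(u)=c'(u)/(8c^2(u))\ge0$, the system on $\Omega^+$ reads
\begin{align}
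w_Y&=\theta\,a(u)(\cos z-\cos w)\,q, & z_X&=\theta\,a(u)(\cos w-\cos z)\,p,\label{wz}\\
p_Y&=\theta\,a(u)(\sin z-\sin w)\,pq, & q_X&=\theta\,a(u)(\sin w-\sin z)\,pq,\label{pq}\\
u_Y&=\frac{q\sin z}{4c(u)}, & u_X&=\frac{p\sin w}{4c(u)},\label{u}
\end{align}
where
\begin{equation}\label{theta}
\theta=1\quad\hbox{if }\max\{w,z\}<\pi,\qquad \theta=0\quad\hbox{otherwise.}
\end{equation}
At the point of $\gamma$ with parameter $\xi$ we prescribe
\begin{equation}\label{bc}
w=\bar w=2\arctan R_0(\xi),\quad z=\bar z=2\arctan S_0(\xi),\quad p=q=1,\quad u=u_0(\xi).
\end{equation}
We regard $\bar w$ as a function of $X$, and $\bar z$ as a function of $Y$. For smooth solutions of (\ref{wave}), the coordinates $X,Y$ label the characteristics, while $\tan\frac w2=u_t+cu_x$ and $\tan\frac z2=u_t-cu_x$. The derivation is in \cite{BZ} and will not be needed.

A {\it solution} consists of a locally Lipschitz function $u$ and locally bounded Borel functions $w,z,p,q$ on $\Omega^+$, such that $u$ satisfies (\ref{u}) a.e.\ and takes its boundary values, and the following holds. On a.e.\ vertical half line in $\Omega^+$, the functions $w,p$ are locally absolutely continuous and satisfy their equations and boundary conditions. The same is true of $z,q$ on a.e.\ horizontal half line.

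Set
\[
A=p\cos^2\frac w2,\qquad B=q\cos^2\frac z2 .
\]
Whatever the coefficient $\theta$ may be, (\ref{wz})--(\ref{pq}) and the product rule give
\begin{equation}\label{ids}
\begin{gathered}
p_Y+q_X=0,\qquad (p\sin w)_Y=(q\sin z)_X=-2\theta a\,pq\,\sin^2\frac{w-z}2,\\
A_Y=-B_X=\theta a\,(A\,q\sin z-B\,p\sin w).
\end{gathered}
\end{equation}
These identities will be integrated by the following form of Green's formula.

{\bf Lemma 1.} {\it Let $F,G$ be locally bounded Borel functions on $\Omega^+$, locally absolutely continuous on a.e.\ vertical and on a.e.\ horizontal half line, respectively. Assume $F_Y=G_X\in L^\infty_{\rm loc}(\Omega^+)$. Then $F\,dX+G\,dY$ has a locally Lipschitz potential: a function whose increment along every absolutely continuous arc in $\Omega^+$ with monotone coordinates equals the integral of the form.}

{\bf Proof.} By Fubini's theorem, the integral around any coordinate rectangle in $\Omega^+$ is zero. Integrating from the corner $(M,M)$ thus defines a Lipschitz function on $\Omega_M$ with the right increments on horizontal and vertical segments. Normalized to vanish at the origin, it does not depend on $M$. Cut a general arc into short pieces, and replace each piece by the top side and one vertical side of its bounding box. These sides lie in $\Omega^+$. Since $F$ is Lipschitz in $Y$ and $G$ in $X$, the integral over a piece changes by at most a constant times the area of its box. The sum of these areas tends to zero with the mesh.\fin

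Exceptional lines play no role in such integrals, because along an absolutely continuous arc $X'=0$ a.e.\ where $X$ lies in a given null set, and likewise for $Y$.

\medskip
{\bf Theorem 1 (solutions of the semilinear system).} {\it Assume (\ref{hyp}). For every $(u_0,u_1)\in H^1(\R)\times L^2(\R)$, the problem (\ref{wz})--(\ref{bc}) has a solution on all of $\Omega^+$.}

\medskip
The original coordinates are to be found from
\begin{equation}\label{tx}
dt=\frac{A\,dX+B\,dY}{2c(u)},\qquad dx=\frac{A\,dX-B\,dY}2,\qquad (t,x)=(0,\xi)\ \hbox{ on }\gamma .
\end{equation}

{\bf Theorem 2 (dissipative solutions of the wave equation).} {\it Under the same assumptions, let $(w,z,p,q,u)$ be any solution of (\ref{wz})--(\ref{bc}). Then (\ref{tx}) determines a map of $\Omega^+$ onto $[0,\infty)\times\R$, and there is a unique function $\tilde u$ with
\begin{equation}\label{ut}
\tilde u\big(t(X,Y),x(X,Y)\big)=u(X,Y).
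\end{equation}
It has all the properties {\rm (P)}, and is a dissipative solution of (\ref{wave})--(\ref{data}).}

\section{Existence of solutions to the semilinear system}

We prove Theorem 1 in four steps. The letter $C$ denotes constants which may depend on $M$, $c$ and the data, but not on $n$.

\step{1} We first solve the system with the smooth coefficient $\theta_n=\chi_n(w)\chi_n(z)$ in place of $\theta$. Given $M$, let
\[
\ell=2M-\vp(M)-\vp^{-1}(M),\qquad N=\|u_0\|_{L^\infty}+\frac{\ell}{4c_0},\qquad K=\exp\Big(2\ell\max_{[-N,N]}a\Big).
\]
Leave aside the equation for $u_X$. On the right hand sides of the other five equations, replace $p,q$ by their nearest points in $[0,K]$, and $u$ by its nearest point in $[-N,N]$. These right hand sides become bounded and globally Lipschitz. The operators
\[
I_1F(X,Y)=\int_{\vp^{-1}(Y)}^XF(X',Y)\,dX',\qquad I_2F(X,Y)=\int_{\vp(X)}^YF(X,Y')\,dY'
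\]
have norm at most $1/\lambda$, both for the sup norm and for the $L^1$ norm on $\Omega_M$ with weight $e^{-\lambda(X+Y)}$. Taking $\lambda$ large, the contraction principle gives a unique bounded Borel solution of the integrated equations.

The truncation is never active. Indeed, $|p_Y|\le C|p|$ and $|q_X|\le C|q|$ imply $p,q>0$. The identity $p_Y+q_X=0$ still holds. Integrating it over the part of $\Omega^+$ below and to the left of $(X,Y)$, we get
\[
I_1p+I_2q=X-\vp^{-1}(Y)+Y-\vp(X)\le\ell .
\]
The equation for $u_Y$, and then (\ref{pq}), now yield
\begin{equation}\label{bounds}
|u|\le N,\qquad K^{-1}\le p,\,q\le K\qquad\hbox{on }\Omega_M .
\end{equation}
By uniqueness, the solutions for different $M$ fit together to a solution $(w_n,z_n,p_n,q_n,u_n)$ on $\Omega^+$.

The equation for $u_X$ holds as well. Let $V(u)=\int_0^uc$. By (\ref{ids}) and Lemma 1, the form $\frac14(p\sin w\,dX+q\sin z\,dY)$ has a potential. Along $\gamma$ this form equals $\frac12(R_0-S_0)\,d\xi=dV(u_0)$, so the potential can be taken equal to $V(u)$ on $\gamma$. The two functions have the same $Y$-derivative, hence they coincide. This proves (\ref{u}). In particular, the $u_n$ are uniformly Lipschitz on each $\Omega_M$.

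\step{2} The compactness of the angles is a consequence of (\ref{key}).

{\bf Lemma 2.} {\it The sequences $(w_n)$ and $(z_n)$ are precompact in $L^1(\Omega_M)$, for every $M$.}

{\bf Proof.} By symmetry it is enough to treat $w_n$. We drop the index on the unknowns and write
\[
w_Y=b\,H(w,z),\qquad b=a(u)\,q\,\chi_n(z),\qquad H(w,z)=\chi_n(w)(\cos z-\cos w).
\]
On $\Omega_{M+1}$ we have $0\le b\le C$. Also $|H|\le2$ and $|H_z|\le1$. From (\ref{key}) we obtain the two upper bounds
\begin{align}
b_X&=\big(a(u)q\big)_X\,\chi_n(z)+\theta_n\,a^2(u)\,pq\;\chi_n'(z)(\cos w-\cos z)\ \le\ C,\label{one}\\
H_w&=\chi_n(w)\sin w+\chi_n'(w)(\cos z-\cos w)\ \le\ 2 .\label{two}
\end{align}
For $0<h\le1$ let $\Delta F=F(X+h,Y)-F(X,Y)$. By (\ref{one}), $|b_X|\le2C-b_X$. Hence $b$ has uniformly bounded variation on the horizontal sections of $\Omega_{M+1}$, and
\[
\iint_{\Omega_M}|\Delta b|\,dX\,dY\le Ch .
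\]
By (\ref{two}), together with $b\ge0$ and $|z_X|\le C$,
\[
\partial_Y|\Delta w|\ \le\ 2b\,|\Delta w|+b\,|\Delta z|+2|\Delta b|\ \le\ C\big(|\Delta w|+h+|\Delta b|\big).
\]
At $Y=\vp(X)$ we have $|\Delta w|\le|\Delta\bar w|+C|\Delta\vp|$, since $|w_Y|\le C$. Apply Gronwall's lemma in $Y$ and integrate over $\Omega_M$:
\begin{equation}\label{trans}
\iint_{\Omega_M}|\Delta w|\,dX\,dY\ \le\ Ch+C\int_{\vp^{-1}(M)}^M\big(|\Delta\bar w|+|\Delta\vp|\big)\,dX .
\end{equation}
The right hand side is independent of $n$ and tends to zero with $h$. Moreover, the $w_n$ are uniformly bounded and uniformly Lipschitz in $Y$. Thus the functions $w_n\one_{\Omega_M}$ are bounded in $L^1(\R^2)$, have a common compact support, and are equicontinuous in $L^1$ under translations. By the Kolmogorov--Riesz theorem \cite{HH}, these three properties imply precompactness.\fin

By Lemma 2, the Arzel\`a--Ascoli theorem and a diagonal argument, we may assume that $w_n\to w$ and $z_n\to z$ a.e.\ on $\Omega^+$, and that $u_n\to u$ locally uniformly.

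\step{3} Consider the coefficients
\[
f_n=\theta_n\,a(u_n)(\cos z_n-\cos w_n),\qquad g_n=\theta_n\,a(u_n)(\sin z_n-\sin w_n),
\]
and define $f,g$ in the same way from $w,z,u$, with $\theta$ as in (\ref{theta}). We claim that
\begin{equation}\label{fg}
f_n\to f,\qquad g_n\to g\qquad\hbox{in }L^1(\Omega_M).
\end{equation}
On the set where $w\ne\pi$ and $z\ne\pi$ we have $\theta_n\to\theta$ a.e., and dominated convergence applies. By symmetry, it remains to treat $Z=\Omega_M\cap\{w=\pi\}$, where $f=g=0$.

The derivatives $\partial_Yw_n$ are uniformly bounded, so they converge weakly$^*$ to $w_Y$ in $L^\infty(\Omega_M)$. A Lipschitz function of one variable has zero derivative a.e.\ on each level set. Hence $w_Y=0$ a.e.\ on $Z$. Since $1+\cos w_n\to0$ a.e.\ on $Z$, it follows that
\[
\iint_Z\theta_n\,a(u_n)\,q_n\,(1+\cos z_n)=\iint_Z\partial_Yw_n+\iint_Z\theta_n\,a(u_n)\,q_n\,(1+\cos w_n)\ \longrightarrow\ 0 .
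\]
The integrand on the left is nonnegative and $q_n\ge K^{-1}$. Therefore $\theta_na(u_n)(1+\cos z_n)\to0$ in $L^1(Z)$. As $\sin^2z_n\le2(1+\cos z_n)$, also $\theta_na(u_n)\sin z_n\to0$ in $L^2(Z)$. Finally, $\cos w_n\to-1$ and $\sin w_n\to0$ a.e.\ on $Z$. Thus $f_n,g_n\to0$ in $L^1(Z)$, which proves (\ref{fg}).

\step{4} The approximate solutions satisfy
\begin{equation}\label{int}
\begin{aligned}
w_n&=\bar w+I_2(f_nq_n),&\qquad z_n&=\bar z-I_1(f_np_n),\\
p_n&=1+I_2(g_np_nq_n),& q_n&=1-I_1(g_np_nq_n).
\end{aligned}
\end{equation}
In the weighted $L^1$ norm of step 1, the second line and (\ref{bounds}) give
\[
\|p_n-p_m\|+\|q_n-q_m\|\ \le\ \frac C\lambda\Big(\|g_n-g_m\|+\|p_n-p_m\|+\|q_n-q_m\|\Big).
\]
Taking $\lambda=2C$ and using (\ref{fg}), we see that $p_n,q_n$ converge in each $L^1(\Omega_M)$, to limits $p,q$ which obey (\ref{bounds}). We can now pass to the limit in (\ref{int}) in $L^1(\Omega_M)$, and in (\ref{u}) in the sense of distributions. Redefine $w,z,p,q$ on a null set by the right hand sides of the limiting integral equations. The result is a solution of (\ref{wz})--(\ref{bc}), and Theorem 1 is proved.\fin

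\section{Dissipative solutions in the original variables}

We now prove Theorem 2, starting from an arbitrary solution of (\ref{wz})--(\ref{bc}).

\step{1} By (\ref{pq}), $p,q>0$. Since $|\bar w|<\pi$ and $w_Y=0$ where $w\ge\pi$, we have $w\le\pi$. Locally,
\[
w_Y\ \ge\ -C(1+\cos w)\ \ge\ -C\min\big\{|w+\pi|,\,|w-\pi|\big\}.
\]
By Gronwall's lemma, as $Y$ increases $w$ can neither reach $-\pi$ nor leave $\pi$. Once $w=\pi$, the function $p$ stays constant. The same argument applies to $z,q$. Hence $w,z\in(-\pi,\pi]$, and
\begin{equation}\label{mono}
p\,\one_{\{w=\pi\}}\ \hbox{ is nondecreasing in }Y,\qquad q\,\one_{\{z=\pi\}}\ \hbox{ is nondecreasing in }X .
\end{equation}
In particular, $\theta=0$ exactly where $AB=0$. Put $R=\tan\frac w2$ and $S=\tan\frac z2$, with the convention that $R=0$ where $w=\pi$ and $S=0$ where $z=\pi$. Then $p\sin w=2RA$ and $q\sin z=2SB$. The equations (\ref{u}) and (\ref{ids}) take the form
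\begin{equation}\label{ids2}
\begin{gathered}
u_X=\frac{RA}{2c},\qquad u_Y=\frac{SB}{2c},\qquad A_Y=-B_X=2a(S-R)AB,\\
(RA)_Y=(SB)_X=-a(R-S)^2AB .
\end{gathered}
\end{equation}
They imply $(A/c)_Y=(B/c)_X=-2a(R+S)AB/c$. On $\gamma$ one has $A\,dX=-B\,dY=d\xi$. Lemma 1 thus provides locally Lipschitz functions $t,x$ satisfying (\ref{tx}). It also shows that $V(u)=\int_0^uc$ is a potential of $\frac12(RA\,dX+SB\,dY)$, and it yields a function $e$ with
\begin{equation}\label{e}
de=\frac{(p-A)\,dX-(q-B)\,dY}4,\qquad e=e_0(\xi)=\frac14\int_{-\infty}^\xi(R_0^2+S_0^2)\quad\hbox{on }\gamma .
\end{equation}
The function $t$ is nondecreasing in both variables. The functions $x,e$ are nondecreasing in $X$ and nonincreasing in $Y$.

\step{2} Given $(X,Y)\in\Omega^+$, define $\xi^-\le\xi^+$ by $\bar Y(\xi^-)=Y$ and $\bar X(\xi^+)=X$. These are the parameters of the points where the horizontal and the vertical line through $(X,Y)$ meet $\gamma$. By monotonicity,
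\begin{equation}\label{eb}
0\le e_0(\xi^-)\le e(X,Y)\le e_0(\xi^+)\le\E_0 .
\end{equation}
Since $S^2B\le q-B$, we have $u_Y^2\le 2t_Y|e_Y|/c_0$. The Cauchy--Schwarz inequality on the vertical segment gives $|u-u_0(\xi^+)|^2\le2\E_0\,t/c_0$. Hence $c(u)$ has a finite upper bound $c_T$ on each set $\{t\le T\}$. From $x_X=c\,t_X$ and $x_Y=-c\,t_Y$ we deduce
\begin{equation}\label{cone}
|x(X,Y)-\xi^\pm|\le c_T\,T\qquad\hbox{whenever }t(X,Y)\le T .
\end{equation}
Consequently the map $(X,Y)\mapsto(t,x)$ is proper. Moreover, $t\to\infty$ along each half line in $\Omega^+$ with direction $(1,0)$, $(0,1)$ or $(1,1)$, because $\xi^+-\xi^-\to\infty$ there.

\step{3} Fix $\tau\ge0$. For $s\in\R$, let $\Gamma_\tau(s)=(X(s),Y(s))$ be the lowest point of $\Omega^+\cap\{X-Y=s\}$ at which $t=\tau$. The set $\{t\ge\tau\}$ is stable under translations upward and to the right. It follows that $X(s)$ is nondecreasing and $Y(s)$ is nonincreasing. As $X(s)-Y(s)=s$, both are Lipschitz. Note that $\Gamma_0$ is the curve $\gamma$.

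By (\ref{cone}), $\xi^+-\xi^-$ is bounded on $\Gamma_\tau$. Hence $\xi^+$ and $\xi^-$ both tend to $\pm\infty$ as $s\to\pm\infty$. So each of $X,Y,x$ ranges over all of $\R$ along $\Gamma_\tau$, and (\ref{eb}) gives
\begin{equation}\label{total}
\int_{\Gamma_\tau}de=\E_0 .
\end{equation}
Since $dt=0$ along this curve,
\begin{equation}\label{along}
dx=A\,dX=-B\,dY\ge0,\qquad dV(u)=\frac{R-S}2\,dx\qquad\hbox{on }\Gamma_\tau .
\end{equation}
Thus $u$ is constant on every arc of $\Gamma_\tau$ on which $x$ is constant. Any other point with $t=\tau$ is joined to $\Gamma_\tau$ by a diagonal segment on which $t$ is constant. On that segment $A=B=0$ a.e., so $x$ and $u$ are constant too. This proves that (\ref{ut}) defines a function $\tilde u$ on the whole half plane. It is continuous, because $u$ is continuous and the map $(t,x)$ is continuous, proper and onto.

Define the Borel functions $\tilde R(\tau,y)$ and $\tilde S(\tau,y)$ as the values of $R$ and $S$ at the first point of $\Gamma_\tau$ where $x=y$. At $\tau=0$ we have $\tilde u=u_0$, and $\tilde R=R_0$, $\tilde S=S_0$ a.e.

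\step{4} On a vertical segment where $t$ is constant, $B=0$ and $\theta=0$ a.e. For a.e.\ $X$, therefore, the restrictions of $x,w,p$ to the vertical half line through $X$ are continuous functions of $t\in[0,\infty)$. If $F$ is an expression in $x,w,p$, we write $[F](\tau,X)$ for its value on this half line at $t=\tau$. By (\ref{along}), substitution along $\Gamma_\tau$ gives
\begin{equation}\label{slice}
\int_\R G\big(x,\tilde R(\tau,x)\big)\,dx=\int_{\Gamma_\tau}G(x,R)\,A\,dX=\int_\R\big[G(x,R)A\big](\tau,X)\,dX
\end{equation}
for every Borel function $G\ge0$. The same holds for $\tilde S$, with $B$ and horizontal half lines.

Now $R^2A=p-A-p\one_{\{w=\pi\}}$ and $S^2B=q-B-q\one_{\{z=\pi\}}$. From (\ref{e}), (\ref{total}) and (\ref{slice}) we obtain, for every $\tau\ge0$,
\begin{equation}\label{energy}
\frac14\int(\tilde R^2+\tilde S^2)(\tau,x)\,dx=\E_0-\frac14\int\big[p\one_{\{w=\pi\}}\big](\tau,X)\,dX-\frac14\int\big[q\one_{\{z=\pi\}}\big](\tau,Y)\,dY .
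\end{equation}
This quantity is at most $\E_0$, and by (\ref{mono}) it is nonincreasing in $\tau$. Integrating the last identity in (\ref{along}), we also see that $\tilde u(\tau,\cdot)$ is locally absolutely continuous, with
\begin{equation}\label{ux}
c(\tilde u)\,\tilde u_x=\tfrac12(\tilde R-\tilde S).
\end{equation}

\step{5} We next verify the wave equation. Let $G$ in (\ref{slice}) depend on $\tau$ as well, integrate in $\tau$, and substitute $\tau=t(X,Y)$ on each vertical half line. With $J=AB/(2c)$, the result is
\[
\iint G(t,x,\tilde R)\,dx\,dt=\iint_{\Omega^+}G(t,x,R)\,J\,dX\,dY .
\]
The choice $G(t,x,R)=|R-\tilde R(t,x)|$ shows that $\tilde R(t,x)=R$ a.e.\ on $\{J>0\}$. Likewise $\tilde S(t,x)=S$ there. We may thus transform integrals by the rule $dx\,dt=J\,dX\,dY$, dropping the tildes.

Let $\phi\in C^1_c((0,\infty)\times\R)$. As a function of $(X,Y)$ it is Lipschitz, with compact support in the interior of $\Omega^+$. By (\ref{tx}),
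\[
A\phi_Y=(\phi_t-c\phi_x)J,\qquad B\phi_X=(\phi_t+c\phi_x)J .
\]
Integrating by parts and using (\ref{ids2}), we find
\[
2\iint\tilde u\,\phi_t\,dx\,dt=\iint u\,(A\phi_Y+B\phi_X)\,dX\,dY=-\iint(R+S)\,\phi\,J\,dX\,dY .
\]
Hence, in the sense of distributions,
\begin{equation}\label{utt}
\tilde u_t=\tfrac12(\tilde R+\tilde S).
\end{equation}
By (\ref{ux}) and (\ref{utt}), twice the integral in (\ref{weak}) equals
\begin{multline*}
\iint\Big[\tilde R(\phi_t-c\phi_x)+\tilde S(\phi_t+c\phi_x)-\frac{c'}{2c}(\tilde R-\tilde S)^2\phi\Big]dx\,dt\\
=\iint\Big[RA\,\phi_Y+SB\,\phi_X-2a(R-S)^2AB\,\phi\Big]dX\,dY .
\end{multline*}
This vanishes, by the second line of (\ref{ids2}).

\step{6} It remains to prove the regularity stated in (P). Fix $1\le r<2$ and $\eta,\rho\in C_c(\R)$ with $\eta\ge0$. For $G(x,R)=\eta(x)|R-\rho(x)|^r$, the expression
\[
G(x,R)A=\eta(x)\,p\,\Big|\sin\frac w2-\rho(x)\cos\frac w2\Big|^r\,\Big|\cos\frac w2\Big|^{2-r}
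\]
is continuous in $(x,w,p)$, including at $w=\pi$. By properness, on $\{t\le T\}$ it is bounded and vanishes outside a compact set. By (\ref{slice}) and dominated convergence, the norm of $\tilde R(\tau,\cdot)-\rho$ in $L^r(\eta\,dx)$ depends continuously on $\tau$. In this norm, therefore,
\[
\limsup_{\tau\to\sigma}\big\|\tilde R(\tau,\cdot)-\tilde R(\sigma,\cdot)\big\|\le2\,\big\|\tilde R(\sigma,\cdot)-\rho\big\| .
\]
The right hand side can be made arbitrarily small by the choice of $\rho$. Thus $\tilde R$, and likewise $\tilde S$, is continuous from $[0,\infty)$ into $L^r_{\rm loc}$.

By (\ref{utt}), the curve $t\mapsto\tilde u(t,\cdot)$ is then of class $C^1$ in $L^r_{\rm loc}$, with derivative $\frac12(\tilde R+\tilde S)$ at every $t\ge0$. At $t=0$ this derivative is $u_1$. In view of (\ref{ux}), the left hand side of (\ref{energy}) is exactly $\E(\tau)$. So the energy is nonincreasing, and
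\[
\|\tilde u(\tau,\cdot)-\tilde u(\sigma,\cdot)\|_{L^2}\le\sqrt{2\E_0}\,|\tau-\sigma|,\qquad \|\tilde u_x(\tau,\cdot)\|_{L^2}\le\sqrt{2\E_0}/c_0 .
\]
These bounds give $\tilde u(\tau,\cdot)\in H^1(\R)$ and $\frac12$-H\"older continuity in $x$. They also give $\frac12$-H\"older continuity in time, through the inequality $\|v\|_{L^\infty}^2\le\|v\|_{L^2}\|v_x\|_{L^2}$ for $v=\tilde u(\tau,\cdot)-\tilde u(\sigma,\cdot)$. The proof of Theorem 2 is complete.\fin

\end{document}
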